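# Coercivity for Splitting Schemes

Claude

*Autonomous unpublished manuscript*

### Stability and Convergence Rates of the Classical Projection Methods

**Abstract.** Splitting schemes for incompressible flow replace each Stokes solve by a Helmholtz and a Poisson problem, but their energy estimates break down once the pressure is extrapolated to second order. We recover coercivity by a transformation of the test functions derived from a polar decomposition. On $C^1$ domains, we prove that the second-order consistent splitting scheme of Guermond and Shen is unconditionally stable and has the conjectured order two, for the velocity in $H^1$ and the pressure in $L^2$. We also prove unconditional stability of the third-order rotational pressure-correction scheme. For the second-order rotational scheme, we raise the known order $3/2$ to $7/4$ on every Lipschitz domain and show that this is sharp for the no-slip velocity. On smooth domains, its Stokes pressure converges with order two.

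## 1 Introduction

Since the work of Chorin [3] and Temam [20], a common way to integrate the Navier–Stokes equations has been to decouple velocity and pressure. One computes a velocity from an extrapolated pressure and then updates the pressure by a Poisson solve. Widely used schemes of this kind are the rotational pressure-correction schemes [21, 7] and the consistent splitting schemes [6].

The basic question is whether this decoupling preserves the stability and the order of the underlying backward differentiation formula (BDF). The overview of Guermond, Minev and Shen [5] leaves it open in three cases. For the second-order consistent splitting scheme, stability and full second-order accuracy are conjectured. For the second-order rotational scheme, order $3/2$ is proved in [7], although the pressure is observed to converge with order two on smooth domains. For the third-order rotational scheme, there is no stability proof.

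Normal mode analyses treat flat geometries [18, 2, 11], and computations indicate stability up to third order [14]. On $C^3$ domains, Liu, Liu and Pego [13] proved stability of a first-order consistent splitting scheme by a commutator estimate. Huang and Shen [9, 10] used this estimate to treat orders two to four, but for modified schemes, whose BDF is expanded about a time several steps ahead. To our knowledge, the three questions have remained open for the classical schemes.

Löscher and Reichelt [15] observed that the unitary factor in the polar decomposition of an evolution operator is a test transformation which produces a symmetric and coercive form. For the heat equation, they also approximate this factor by the identity plus the polar factor of the time derivative. Earlier uses of Hilbert transforms for parabolic coercivity are due to Kaplan [12] and to Steinbach and Zank [19].

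We use both constructions to express our estimates for the time-discrete operator of a splitting scheme in coercive form. At low temporal frequencies, the approximate transformation suffices. At the remaining frequencies, the solenoidal and the gradient part of the velocity have to be rotated by different phases. The exact polar factor does this, but it violates the no-slip condition. We restore that condition by a boundary correction which does not change the transformed form. This answers the first and third question on $C^1$ domains, and the resulting estimates answer the second. All results concern the discretization in time. As usual, *unconditional* means that the step size is restricted by the domain only, and not by any spatial resolution.

Section 2 writes the three schemes as one operator equation. Section 3 treats low frequencies, and Section 4 constructs the test transformation in a half space. Section 5 passes to bounded domains and proves stability (Theorem 9). Section 6 contains the error estimates (Theorems 12 and 13).

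## 2 The Splitting Schemes and their Operator Form

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz domain. With the viscosity scaled to one, the Navier–Stokes equations read

$$
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0. \tag{1}
$$

Omitting the convective term gives the Stokes equations. All spaces are complex, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. Pressures belong to the space $L^2_0$ of functions with mean zero, on which $N$ denotes the inverse of the Neumann Laplacian. Let $\mathbb Q$ be the orthogonal projection onto gradient fields, and let $\mathbb P=I-\mathbb Q$. For $u,v\in H^1_0(\Omega)^d$ we have

$$
\mathbb Qu=-\nabla N\operatorname{div}u,\qquad
(\nabla u,\nabla v)=(\operatorname{curl}u,\operatorname{curl}v)+(\operatorname{div}u,\operatorname{div}v). \tag{2}
$$

We write $\mathcal C=-\Delta+\nabla\operatorname{div}$, so that $\langle\mathcal Cu,v\rangle=(\operatorname{curl}u,\operatorname{curl}v)$.

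Let $0<\tau\le1$ and $t_n=n\tau$, and let $Sv^n=v^{n-1}$ be the shift. The BDF of order $q$ is

$$
D=\tau^{-1}\delta(S),\qquad \delta(\zeta)=\sum_{j=1}^q\frac{(1-\zeta)^j}{j},
$$

and its leading coefficient is $\sigma=\delta(0)/\tau$. The extrapolated pressure $p^{*,n}=p^n-(I-S)^rp^n$ equals $p^{n-1}$ for $r=1$ and $2p^{n-1}-p^{n-2}$ for $r=2$. Given starting values for $0\le n<q$, the schemes determine $u^n\in H^1_0(\Omega)^d$ and $p^n\in L^2_0$ for $n\ge q$ by

$$
(D\mathbb P+Y\mathbb Q)u^n-\Delta u^n+\nabla p^{*,n}=f^n,\qquad
p^n=p^{*,n}-(I+YN)\operatorname{div}u^n. \tag{3}
$$

The parameters are as follows.

| Scheme | $q$ | $r$ | $Y$ |
|---|---|---|---|
| CS2, consistent splitting | 2 | 2 | $D$ |
| PC2, rotational pressure correction | 2 | 1 | $\sigma$ |
| PC3, rotational pressure correction | 3 | 2 | $\sigma$ |

In each case, the first equation is a Dirichlet problem for $\sigma-\Delta$, and the second requires one Neumann solve. For PC2 and PC3, $u^n$ is the no-slip velocity and $\mathbb Pu^n$ is the end-of-step velocity.

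**Lemma 1.** *The scheme (3) is equivalent to the case $g^n=0$ of*

$$
D\mathbb Pu^n+\mathcal Cu^n+\nabla p^n=f^n,\qquad
(I+YN)\operatorname{div}u^n+(I-S)^rp^n=g^n. \tag{4}
$$

*Proof.* The second equations of (3) and (4) coincide. By (2), they give $\nabla p^{*,n}=\nabla p^n+\nabla\operatorname{div}u^n-Y\mathbb Qu^n$. Inserting this identity converts one momentum equation into the other. ∎

For $\zeta\in\mathbb C$ put $s=1-\zeta$ and $z=\delta(\zeta)/\tau$. Put $y=z$ for CS2 and $y=\sigma$ otherwise. Suppose that all sequences vanish for $n<0$ and that (4) holds for all $n\ge0$. Then the generating functions $\sum_nu^n\zeta^n$, and so on, satisfy

$$
z\mathbb Pu+\mathcal Cu+\nabla p=f,\qquad (I+yN)\operatorname{div}u+s^rp=g. \tag{5}
$$

This system depends polynomially on $\zeta$ and is invertible at $\zeta=0$. Hence (4) is solved by convolving the data with the Taylor coefficients of the solution operator of (5).

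For $s\ne0$, eliminating the pressure leads to

$$
b(u,v)=\langle f,v\rangle+s^{-r}(g,\operatorname{div}v)\qquad\forall v\in H^1_0(\Omega)^d, \tag{6}
$$

where

$$
b(u,v)=z(\mathbb Pu,v)+(\operatorname{curl}u,\operatorname{curl}v)+s^{-r}\big[y(\mathbb Qu,v)+(\operatorname{div}u,\operatorname{div}v)\big]. \tag{7}
$$

The difficulty is visible here. For $r=2$, the coefficients $z,\,1,\,s^{-r}y,\,s^{-r}$ need not lie in a common half plane. Thus no test transformation acting in time alone makes all four terms positive.

## 3 The Discrete Time Derivative and its Polar Decomposition

The BDF of order two is $A$-stable, that of order three is $A(\alpha)$-stable with $\alpha>86^\circ$, and both are zero-stable [8]. Therefore

$$
|\arg\delta(\zeta)|\le\tfrac{2\pi}3,\qquad |\delta(\zeta)|\simeq|s|\qquad\text{for }|\zeta|\le1,\ \zeta\ne1. \tag{8}
$$

For $q=2$ we also have $\operatorname{Re}\delta(\zeta)>0$ there, since $\operatorname{Re}\delta(e^{i\theta})=(1-\cos\theta)^2$. Throughout, the constants in $\lesssim$ and $\simeq$ are independent of $\tau$, $\zeta$ and $n$.

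On sequences, the polar decomposition $D=\mathcal H_D|D|$ is the factorization $z=(z/|z|)\,|z|$ on the unit circle. We write $\mathcal H_D=z/|z|$ for all $\zeta$, with $\mathcal H_D=1$ if $z=0$. With $\kappa=1+|s|/\tau$, we use the norms

$$
\|u\|_X^2=\|\nabla u\|^2+\kappa\|u\|^2,\qquad
\|p\|_\Pi=\|(I+\kappa N)^{-1/2}p\|,\qquad
\|h\|_{\Pi'}=\|(I+\kappa N)^{1/2}h\|.
$$

The first is the discrete counterpart of the parabolic energy norm in [15]. The second is the pressure norm of the singularly perturbed Stokes problem, see [17].

We use one result on the divergence [4]. On a bounded Lipschitz domain, there is a linear operator $\mathcal B:L^2_0\to H^1_0(\Omega)^d$ such that

$$
\operatorname{div}\mathcal Bh=h,\qquad \|\nabla\mathcal Bh\|\lesssim\|h\|,\qquad \|\mathcal Bh\|\lesssim\|h\|_{H^1(\Omega)'}\simeq\|N^{1/2}h\|.
$$

**Lemma 2.** *It holds that*

$$
\|\operatorname{div}v\|_{\Pi'}\le\|v\|_X,\qquad \|\mathcal Bh\|_X\lesssim\|h\|_{\Pi'},\qquad
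\kappa^{-1/2}\|p\|\lesssim\|p\|_\Pi\le\min\{\|p\|,\kappa^{-1/2}\|\nabla p\|\}.
$$

*If $|s|\le3$, $|z|\simeq|s|/\tau$ and $|\arg z|\le3\pi/4$, then $R_y=(I+yN)^{-1}$ exists and $\|R_yp\|_{\Pi'}\lesssim\|p\|_\Pi$.*

*Proof.* By (2), $\|\operatorname{div}v\|_{\Pi'}^2=\|\operatorname{div}v\|^2+\kappa\|\mathbb Qv\|^2$, which gives the first bound. The second follows from the properties of $\mathcal B$. For the others, expand in Neumann eigenfunctions with eigenvalues $\lambda\ge\lambda_1>0$. The operators $I+\kappa N$ and $R_y$ act as $(\kappa+\lambda)/\lambda$ and $\lambda/(y+\lambda)$. The last claim then follows from $|y+\lambda|\gtrsim|y|+\lambda\gtrsim\kappa+\lambda$. ∎

We call (5) *uniformly solvable* on a set of parameters $(\tau,\zeta)$ if, for each of them, it has a unique solution for all $(f,g)\in H^{-1}(\Omega)^d\times L^2_0$, and

$$
\|u\|_X+\|p\|_\Pi\lesssim\|f\|_{X'}+\|R_yg\|_{\Pi'}. \tag{9}
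$$

**Theorem 3.** *There is $s_0=s_0(\Omega)\in(0,1)$ such that (5) is uniformly solvable for $\tau\le1$, $|s|\le s_0$ and $|\arg s|\le2\pi/3$, including $s=0$.*

*Proof.* Since $\delta=s+O(s^2)$, the hypotheses of Lemma 2 hold if $s_0$ is small. With $h=R_yg$, the second equation of (5) becomes

$$
\operatorname{div}u+s^rR_yp=h.
$$

We first drop the term $s^rR_yp$. Let $a(u,v)=z(\mathbb Pu,v)+(\operatorname{curl}u,\operatorname{curl}v)$, which is bounded in the $X$-norm. For solenoidal $u\in H^1_0(\Omega)^d$, the test transformation $I+\mathcal H_D$ and the Poincaré inequality give

$$
\operatorname{Re}a\big(u,(I+\mathcal H_D)u\big)=(1+\operatorname{Re}\mathcal H_D)\big(|z|\|u\|^2+\|\nabla u\|^2\big)\gtrsim\|u\|_X^2 .
$$

By the Lax–Milgram lemma, there is a unique $u$ with $\operatorname{div}u=h$ and $a(u,v)=\langle f,v\rangle$ for all solenoidal $v$. Writing $u$ as $\mathcal Bh$ plus a solenoidal field shows that $\|u\|_X\lesssim\|f\|_{X'}+\|h\|_{\Pi'}$. The pressure is determined by

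$$
(p,\phi)=a(u,\mathcal B\phi)-\langle f,\mathcal B\phi\rangle\qquad\forall\phi\in L_0^2,
$$

so that $\|p\|_\Pi\lesssim\|u\|_X+\|f\|_{X'}$.

By Lemma 2, the omitted term has norm $O(s_0^r)$ from $\Pi$ to $\Pi'$. After decreasing $s_0$, a Neumann series completes the proof. ∎

## 4 The Polar Decomposition in the Half Space

It remains to consider the compact set

$$
Z=\{\zeta:\ |\zeta|\le1,\ |1-\zeta|\ge s_0/2\}.
$$

On $Z$ we have $\kappa\simeq|z|\simeq|y|\simeq\tau^{-1}$, and the $X$-norm is equivalent to

$$
\|u\|_\tau=(\|\nabla u\|^2+\tau^{-1}\|u\|^2)^{1/2}.
$$

For a possibly unbounded domain $O$, let $\mathbb Q_O$ be the projection onto all square integrable gradients, and let $b_O$ be the corresponding form (7). In this section, $O$ is $\mathbb R^d$ or $\mathbb R^d_+=\{x_d>0\}$. By dilation, we may assume that $\tau=1$.

### 4.1 The whole space

Let $Q(\xi)=\xi\xi^\top/|\xi|^2$ and $P(\xi)=I-Q(\xi)$. The operator $B$ associated with $b_{\mathbb R^d}$ is the Fourier multiplier

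$$
B(\xi)=\beta_1P(\xi)+\beta_2Q(\xi),\qquad \beta_1=z+|\xi|^2,\quad \beta_2=s^{-r}(y+|\xi|^2).
$$

Its polar decomposition $B=\mathcal H|B|$ is given by

$$
|B|(\xi)=|\beta_1|P+|\beta_2|Q,\qquad
\mathcal H(\xi)=\frac{\beta_1}{|\beta_1|}P+\frac{\beta_2}{|\beta_2|}Q .
$$

By (8), $|\beta_1|\simeq|\beta_2|\simeq1+|\xi|^2$. Hence $B:H^1\to H^{-1}$ is an isomorphism, $\mathcal H$ is unitary on $H^1$, and

$$
b_{\mathbb R^d}(u,\mathcal Hv)=\langle|B|u,v\rangle,\qquad \langle|B|u,u\rangle\simeq\|u\|_{H^1}^2 . \tag{10}
$$

### 4.2 The no-slip condition

Let $W\subset H^1(\mathbb R^d)^d$ consist of the fields whose first $d-1$ components are even in $x_d$ and whose last component is odd. The operators $\mathbb Q$, $B$ and $\mathcal H$ preserve this symmetry. Let $\gamma u\in H^{1/2}(\mathbb R^{d-1})^{d-1}$ be the trace of the first $d-1$ components on $x_d=0$.

Reflection identifies $H^1_0(\mathbb R^d_+)^d$ with $W_0=\{u\in W:\gamma u=0\}$. It turns gradients on $\mathbb R^d_+$ into symmetric gradients, so $b_{\mathbb R^d}=2b_{\mathbb R^d_+}$ on $W_0$. However, $\mathcal H$ does not map $W_0$ into itself. The following lemma provides the correction.

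**Lemma 4.** *The operator $G=\gamma B^{-1}\gamma^*:H^{-1/2}\to H^{1/2}$ is invertible, uniformly in $\zeta\in Z$.*

*Proof.* Write $\xi=(\xi',t)$ and $k=|\xi'|$, and let $\mu=(k^2+z)^{1/2}$ and $\eta=(k^2+y)^{1/2}$ be the principal roots. The symbol of $G$ is obtained by integrating the tangential block of $\beta_1^{-1}P+\beta_2^{-1}Q$ against $dt/2\pi$. On vectors orthogonal to $\xi'$, it acts as $1/(2\mu)$, and $|\mu|\simeq1+k$. In the direction of $\xi'$, it acts as

$$
m=\frac1{2\pi}\int_{\mathbb R}\Big(\frac{t^2}{t^2+\mu^2}+\frac{s^rk^2}{t^2+\eta^2}\Big)\frac{dt}{t^2+k^2}
=\frac1{2(\mu+k)}+\frac{s^rk}{2\eta(\eta+k)} .
$$

The function $(1+k)m$ is continuous on the compact set $Z\times[0,\infty]$, with value $(1+s^r)/4$ at $k=\infty$. This value is not zero, since $\operatorname{Re}s>0$ and $r\le2$. It remains to exclude zeros at finite $k$.

*CS2.* Here $\eta=\mu$, so $m=0$ means $\mu+s^2k=0$. If $s$ is real, this sum is positive. Otherwise, $\operatorname{Im}z=(1+\operatorname{Re}s)\operatorname{Im}s$ shows that $\operatorname{Im}\mu$ has the sign of $\operatorname{Im}s$. So does $\operatorname{Im}s^2$, and the sum cannot vanish.

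*PC2 and PC3.* Here $y=\sum_{j\le q}1/j$ and $\eta>k$, and $m=0$ means

$$
s^r(\mu+k)\,k=-\eta(\eta+k). \tag{11}
$$

If $|s|\le1$, then $|z|\le y$ and hence $|\mu|\le\eta$. The left-hand side of (11) then has smaller modulus than the right-hand side. If $|s|>1$, then $|1-s|\le1$ gives $\cos\arg s\ge|s|/2>1/2$, so $|\arg s^r|<2\pi/3$. Moreover, $|\arg(\mu+k)|\le\pi/3$ by (8). Thus the left-hand side of (11) is not a negative number. ∎

**Theorem 5.** *Let $O=\mathbb R^d$ or $O=\mathbb R^d_+$, and let $\tau>0$ and $\zeta\in Z$. There is an operator $\mathcal T$ on $H^1_0(O)^d$ such that $b_O(u,\mathcal Tv)$ is a Hermitian form and*

$$
\|\mathcal Tu\|_\tau\lesssim\|u\|_\tau,\qquad b_O(u,\mathcal Tu)\gtrsim\|u\|_\tau^2 .
$$

*Proof.* In the whole space, take $\mathcal T=\mathcal H$. In the half space, Lemma 4 shows that

$$
E=(B^*)^{-1}\gamma^*(G^*)^{-1}:H^{1/2}\to W
$$

is uniformly bounded. It satisfies $\gamma E=I$, and for $u\in W_0$ we have

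$$
b_{\mathbb R^d}(u,E\phi)=\langle\gamma u,(G^*)^{-1}\phi\rangle=0 .
$$

Therefore $\mathcal T=(I-E\gamma)\mathcal H$ maps $W_0$ into itself, and $b_{\mathbb R^d}(u,\mathcal Tv)=b_{\mathbb R^d}(u,\mathcal Hv)$ for $u,v\in W_0$. Now apply (10). ∎

## 5 Stability on Bounded Domains

From now on, $\Omega$ is a bounded Lipschitz domain for PC2, and a bounded $C^1$ domain for CS2 and PC3.

### 5.1 Uniform solvability

We transfer Theorem 5 to $\Omega$ by localization, as in the theory of elliptic problems with a parameter [1]. The nonlocal projection $\mathbb Q$ requires an additional compactness argument.

**Lemma 6.** *There is $\tau_0=\tau_0(\Omega)>0$ such that, for $\tau\le\tau_0$ and $\zeta\in Z$,*

$$
\|u\|_\tau\lesssim\sup_{0\ne v\in H^1_0(\Omega)^d}\frac{|b(u,v)|}{\|v\|_\tau}\qquad\forall u\in H^1_0(\Omega)^d. \tag{12}
$$

*Proof.* For PC2, we have $\operatorname{Re}z\gtrsim\tau^{-1}$ and $\operatorname{Re}s^{-1}\ge1/2$ on $Z$. Thus $b$ itself is coercive, and we may take $\tau_0=1$. Now let $\Omega$ be of class $C^1$.

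*Step 1: almost flat domains.* Let $O=\{x_d>\varphi(x')\}$ with $\|\nabla\varphi\|_\infty\le\varepsilon\le1$. The map $\Phi(x)=(x',x_d+\varphi(x'))$ preserves volume, so $Ju=u\circ\Phi$ is unitary from $L^2(O)^d$ onto $L^2(\mathbb R^d_+)^d$. By the chain rule, $J$ maps the range of $\mathbb Q_O$ onto $(\Phi')^{-\top}$ times the range of $\mathbb Q_{\mathbb R^d_+}$. Both $\Phi'$ and its inverse differ from $I$ by at most $\varepsilon$. It follows that $\|J\mathbb Q_OJ^{-1}-\mathbb Q_{\mathbb R^d_+}\|\le2\varepsilon$, and hence

$$
|b_O(u,v)-b_{\mathbb R^d_+}(Ju,Jv)|\lesssim\varepsilon\|u\|_\tau\|v\|_\tau .
$$

For a sufficiently small fixed $\varepsilon$, Theorem 5 therefore gives (12) on $O$ for all $\tau$. The same is true after a rigid motion.

Cover $\overline\Omega$ by finitely many balls, in each of which $\Omega$ coincides with such a domain or with $\mathbb R^d$. Fix a subordinate smooth partition of unity. Below, $\chi$ is one of its members and $O$ is the corresponding model domain.

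*Step 2: a commutator.* We claim that

$$
w_n\rightharpoonup0\text{ in }L^2(\Omega)^d\quad\Longrightarrow\quad
\mathbb Q_O\chi w_n-\chi\mathbb Q_\Omega w_n\to0\text{ in }L^2(O)^d. \tag{13}
$$

The expression equals $\mathbb Q_O\chi\mathbb P_\Omega w_n-\mathbb P_O\chi\mathbb Q_\Omega w_n$. Write $\mathbb Q_\Omega w_n=\nabla\phi_n$, where $\phi_n$ has mean zero. Then $\phi_n\to0$ in $L^2(\Omega)$ by Rellich's theorem, and

$$
\mathbb P_O(\chi\nabla\phi_n)=-\mathbb P_O(\phi_n\nabla\chi)\to0 .
$$

Next write $\mathbb Q_O\chi\mathbb P_\Omega w_n=\nabla\psi_n$. Normalize $\psi_n$ to have mean zero on a bounded Lipschitz subdomain of $O$ containing $O\cap\operatorname{supp}\chi$. Again $\psi_n\to0$ in $L^2$ of this subdomain. Since $\mathbb P_\Omega w_n$ is orthogonal to $\nabla(\chi\psi_n)$, we get

$$
\|\nabla\psi_n\|^2=(\chi\mathbb P_\Omega w_n,\nabla\psi_n)=-(\mathbb P_\Omega w_n,\psi_n\nabla\chi)\to0 .
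$$

*Step 3: patching.* Suppose that the lemma fails. Then there are $\tau_n\to0$, $\zeta_n\to\zeta\in Z$ and $u_n$ with $\|u_n\|_{\tau_n}=1$, such that the supremum in (12) tends to zero. We may assume that $w_n=\tau_n^{-1/2}u_n$ converges weakly to some $w$ in $L^2$.

Test with $\tau_n^{1/2}v$ for a fixed $v\in H^1_0(\Omega)^d$. The curl and divergence terms tend to zero. In the limit,

$$
\delta(\zeta)\mathbb Pw+s^{-r}\widehat y\,\mathbb Qw=0,
$$

where $\widehat y$ is $\delta(\zeta)$ or $\delta(0)$. Both coefficients are nonzero, so $w=0$.

For $v\in H^1_0(O)^d$, compare $b_O(\chi u_n,v)$ with $b_\Omega(u_n,\chi v)$. The curl and divergence terms differ by at most

$$
C\big(\|u_n\|\|\nabla v\|+\|\nabla u_n\|\|v\|\big)\lesssim\tau_n^{1/2}\|v\|_{\tau_n}.
$$

The remaining terms differ by at most $C\|\mathbb Q_O\chi w_n-\chi\mathbb Q_\Omega w_n\|\,\|v\|_{\tau_n}$. Moreover, $\|\chi v\|_{\tau_n}\lesssim\|v\|_{\tau_n}$. Thus (13) and the estimate (12) on $O$ imply $\|\chi u_n\|_{\tau_n}\to0$. Summing over the partition of unity contradicts $\|u_n\|_{\tau_n}=1$. ∎

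**Theorem 7.** *There is $\epsilon=\epsilon(\Omega)\in(0,1/4)$ such that (5) is uniformly solvable for $\tau\le\tau_0$ and $\zeta$ in*

$$
\Sigma=\{\zeta:\ |\zeta|\le1+\epsilon|1-\zeta|\}.
$$

*In particular, with $|(f,g)|_0=\|f\|_{H^{-1}}+\|g\|$ and $|(f,g)|_1=\|f\|+\|\nabla g\|$,*

$$
\kappa^{1/2}\|u\|+\|\nabla u\|+\kappa^{-1/2}\|p\|\lesssim\kappa^{-i/2}|(f,g)|_i,\qquad i=0,1. \tag{14}
$$

*Proof.* In polar coordinates $s=|s|e^{i\phi}$, the set $\Sigma\setminus\{1\}$ is described by

$$
0<(1-\epsilon^2)|s|\le2(\cos\phi+\epsilon). \tag{15}
$$

Hence $|s|\le3$ and $|\phi|\le2\pi/3$, and Theorem 3 covers $|s|\le s_0$.

For $\zeta\in Z$, the symmetry $b(u,v)=b(\bar v,\bar u)$ and (12) show that $b$ induces an isomorphism with uniformly bounded inverse. In the norm $\|\cdot\|_\tau$, the form $b$ is uniformly Lipschitz continuous in $\zeta$ near $Z$. Invertibility and the hypotheses of Lemma 2 therefore persist on a fixed neighbourhood of $Z$. For small $\epsilon$, this neighbourhood contains the rest of $\Sigma$.

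There $|y|\simeq\kappa$, so that $\|(I+yN)h\|_\Pi\lesssim\|h\|_{\Pi'}$. In particular, $\|g\|_\Pi\lesssim\|R_yg\|_{\Pi'}$. Now (9) follows from (6) and $p=s^{-r}(g-(I+yN)\operatorname{div}u)$. Finally, (14) follows from (9) and Lemma 2. ∎

### 5.2 Estimates in the time domain

Let $K(\zeta)$ be an operator-valued function that is analytic near $\Sigma$. We say that $K$ has *order $\omega$* with constant $M$ if $\|K(\zeta)\|\le M\kappa^\omega$ on $\Sigma$. The components of the solution operator of (5) are analytic near $\Sigma$, and (14) gives their orders. The next lemma is a version of a standard estimate for convolution quadrature [16].

**Lemma 8.** *Let $K$ have order $\omega$ with constant $M$, and let $T>0$.*

*(i) For $l\in\mathbb Z$, the Taylor coefficients $K^{(l)}_n$ of $s^{-l}K$ satisfy*

$$
\|K_n^{(l)}\|\le CM\tau^{1-l}\,t_{n+1}^{\,l-1-\omega}.
$$

*This holds for all $n$ if $\omega\le0$, and for $t_n\le T$, with $C$ depending on $T$, if $\omega>0$. We write $K_n=K_n^{(0)}$.*

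*(ii) Let $0\le\omega\le1$. Suppose that $\|(I-S)^jv^n\|\le V\tau^j$ for $j=0,1,2$ and $j\le n\le T/\tau$. Then*

$$
\Big\|\sum_{j=0}^nK_{n-j}v^j\Big\|\le C_TMV\,t_{n+1}^{-\omega}\qquad\text{for }t_n\le T.
$$

*Proof.* (i) Apply Cauchy's formula on the boundary of $\Sigma\setminus\{|s|<\rho\}$, where $\rho=1/(2n+2)$. Under the stated conditions, $\kappa^\omega\lesssim(|s|/\tau)^\omega$ on this contour. On the arc $|s|=\rho$, the factor $|\zeta|^{-n-1}$ is bounded. On the rest of the contour, equality holds in (15), and

$$
|\zeta|^{-n-1}=(1+\epsilon|s|)^{-n-1}\le e^{-c(n+1)|s|}.
$$

Arc length is comparable to $d|s|$ near $s=0$, and the remaining part has bounded length and contributes an exponentially small term. Hence

$$
\|K_n^{(l)}\|\lesssim M\tau^{-\omega}\Big(\rho^{\omega-l+1}+\int_\rho^\infty x^{\omega-l}e^{-c(n+1)x}dx\Big)\lesssim M\tau^{-\omega}(n+1)^{l-1-\omega}.
$$

(ii) Use the identity

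$$
\sum_{n\ge0}v^n\zeta^n=\frac{v^0}s+\frac{\zeta(v^1-v^0)}{s^2}+\frac1{s^2}\sum_{n\ge2}\zeta^n(I-S)^2v^n,
$$

and apply (i) with $l=1$ and $l=2$. ∎

We can now state the stability result.

**Theorem 9.** *Let $\Omega$ be a bounded $C^1$ domain, or a bounded Lipschitz domain in the case of PC2. There are $\tau_0$ and $C$, depending only on $\Omega$, such that for $\tau\le\tau_0$ and all $n\ge q$ the solution of (3) satisfies*

$$
\|u^n\|\le C\sum_{j<q}\big(\|u^j\|+\tau^{1/2}\|\nabla u^j\|+\tau^{1/2}\|p^j\|\big)+C\tau\sum_{j=q}^n\|f^j\| .
$$

*For vanishing starting values, it also satisfies*

$$
\tau\sum_{n\in\mathbb Z}\big(\|\nabla u^n\|^2+\||D|^{1/2}u^n\|^2\big)\le C\tau\sum_{n\ge q}\|f^n\|_{H^{-1}}^2 .
$$

*Proof.* The second estimate follows from (14) and Parseval's identity on $|\zeta|=1$.

For the first, extend all sequences by zero to $n<0$, and define the data for $0\le n<q$ by (4). These data are sums of two kinds of terms. The terms containing $D$ or $Y$ have $|\cdot|_1$-norm at most $C\tau^{-1}\sum_{j<q}\|u^j\|$, by (2). The others have $|\cdot|_0$-norm at most $C\sum_{j<q}(\|\nabla u^j\|+\|p^j\|)$.

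By (14), the map from the data to $u\in L^2$ has order $-1$ for $|\cdot|_1$ and order $-1/2$ for $|\cdot|_0$. By Lemma 8(i), its coefficients are bounded by $C\tau$ and $C\tau^{1/2}$, respectively. ∎

**Remark 10.** The restriction $r\le2$ is essential for Lemma 4. For $r=3$, the limit $(1+s^r)/4$ vanishes at $\zeta=e^{\pm i\pi/3}$.

## 6 Error Estimates

Let $(u,p)$ solve (1) on $[0,T]$, with

$$
u\in C^6([0,T];H^2(\Omega)^d),\qquad p\in C^6([0,T];H^1(\Omega)).
$$

Put $U^n=u(t_n)$ and $P^n=p(t_n)$. We use exact starting values and treat convection explicitly:

$$
f^n=f(t_n)-(u^{\circ,n}\cdot\nabla)u^{\circ,n},\qquad u^{\circ,n}=u^n-(I-S)^qu^n .
$$

For the Stokes equations, all convective terms are omitted. Constants may now depend on $T$ and on the exact solution.

The errors $e^n=U^n-u^n$ and $\pi^n=P^n-p^n$ vanish for $n<q$. They solve (4) with data $(\rho^n+F^n+\widetilde F^n,\,g^n)$, which vanish for $n<q$ and are otherwise given by

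$$
\begin{aligned}
\rho^n&=DU^n-\partial_tu(t_n)+(U^{\circ,n}\cdot\nabla)U^{\circ,n}-(U^n\cdot\nabla)U^n, & g^n&=(I-S)^rP^n,\\
F^n&=-(U^{\circ,n}\cdot\nabla)e^{\circ,n}-(e^{\circ,n}\cdot\nabla)U^{\circ,n}, & \widetilde F^n&=(e^{\circ,n}\cdot\nabla)e^{\circ,n}.
\end{aligned}
$$

Shift the index by $q$. By Taylor's formula, $\rho^n$ then satisfies the hypothesis of Lemma 8(ii) in $L^2$ with $V\lesssim\tau^q$. Likewise, $g^n$ satisfies it with $V\lesssim\tau^r$ in every space $H^k$ for which $p\in C^6([0,T];H^k)$. Sobolev embedding and $\operatorname{div}U^{\circ,n}=0$ give

$$
\|F^n\|\lesssim\|\nabla e^{\circ,n}\|,\qquad
\|F^n\|_{H^{-1}}\lesssim\|e^{\circ,n}\|,\qquad
\|\widetilde F^n\|_{H^{-1}}\lesssim\|\nabla e^{\circ,n}\|^2 . \tag{16}
$$

We denote by $(\bar e^n,\bar\pi^n)$ the solution of (4) with data $(\rho^n,g^n)$. For the Stokes equations, this is the entire error.

**Lemma 11.** *Suppose that $\|\nabla\bar e^n\|\lesssim\tau^\alpha$ for $t_n\le T$, where $\alpha\ge3/2$. Then $\|\nabla e^n\|\lesssim\tau^\alpha$ for $t_n\le T$ and sufficiently small $\tau$.*

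*Proof.* We argue by induction and assume that $\|\nabla e^j\|\le\tau^{\alpha-1/2}$ for $j<n$. By (14), the map from $f\in H^{-1}$ to $(\nabla u,p)$ has order $1/2$. By Lemma 8(i), the norms of its coefficients have sum $O(\tau^{-1/2})$. Thus $\widetilde F$ contributes at most $C\tau^{2\alpha-3/2}\le C\tau^\alpha$ to $\|\nabla e^n\|$.

The map from $f\in L^2$ to $\nabla u$ has order $-1/2$, and $e^{\circ,j}$ involves only the $q$ preceding steps. By (16), we obtain for all $m\le n$

$$
\|\nabla e^m\|\le C\tau^\alpha+C\tau\sum_{j<m}t_{m-j}^{-1/2}\|\nabla e^j\| . \tag{17}
$$

Multiply by $\exp(-\lambda t_m)$ and use $\tau\sum_{j\ge1}t_j^{-1/2}\exp(-\lambda t_j)\lesssim\lambda^{-1/2}$. For large $\lambda$, the sum is absorbed. This gives $\|\nabla e^n\|\le C'\tau^\alpha$ with $C'$ independent of $n$, which closes the induction for small $\tau$. ∎

### 6.1 Consistent splitting

**Theorem 12.** *Let $\Omega$ be a bounded $C^1$ domain. For sufficiently small $\tau$, the scheme CS2 for the Navier–Stokes or the Stokes equations satisfies*

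$$
\max_{t_n\le T}\big(\|u(t_n)-u^n\|_{H^1}+\|p(t_n)-p^n\|\big)\le C\tau^2 .
$$

*Proof.* For data measured in $|\cdot|_1$, the map to $(\nabla u,p)$ has order zero. Hence Lemma 8(ii) gives $\|\nabla\bar e^n\|+\|\bar\pi^n\|\lesssim\tau^2$, and Lemma 11 gives $\|\nabla e^n\|\lesssim\tau^2$. As in the proof of that lemma, $\widetilde F$ now contributes $O(\tau^{7/2})$ to both $\nabla e^n$ and $\pi^n$. It remains to bound the contribution of $F$ to $\pi^n$.

Let $K$ be the map from data measured in $|\cdot|_1$ to $\nabla u$, which has order $-1/2$. Lemma 8(i) with $l=0$ and $l=-1$ gives

$$
\|K_j\|\lesssim\tau t_{j+1}^{-1/2},\qquad \|K_j-K_{j-1}\|\lesssim\tau^2t_{j+1}^{-3/2}.
$$

Using the first bound for $j<2m$ and the second for $j\ge2m$, we find $\sum_j\|K_j-K_{j-m}\|\lesssim t_m^{1/2}$ for $m\ge1$. Since $|(\rho^j+F^j,g^j)|_1\lesssim\tau^2$, it follows that $\|\nabla(e^n-e^{n-m})\|\lesssim\tau^2t_m^{1/2}$. As $U^{\circ}$ is Lipschitz continuous in time with values in $H^2$, we conclude that

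$$
\|F^n-F^{n-m}\|\lesssim\tau^2t_m^{1/2}\qquad\text{for }n-m\ge2.
$$

Let $L$ be the map from $f\in L^2$ to $p$, which has order zero. By Lemma 8(i) with $l=0$ and $l=1$, we have $\|L_m\|\lesssim\tau t_{m+1}^{-1}$, and the partial sums of the $L_m$ are bounded. Therefore

$$
\sum_{m=0}^{n-2}L_mF^{n-m}=\sum_{m=0}^{n-2}L_m(F^{n-m}-F^n)+\Big(\sum_{m=0}^{n-2}L_m\Big)F^n
$$

is $O(\tau^2)$ in $L^2$. ∎

### 6.2 Rotational pressure correction

For these schemes $q=r+1$, while $g^n$ is only of size $\tau^r$. The missing powers of $\tau$ come from a boundary layer of width $\tau^{1/2}$. We write $\nu$ for the outer normal.

**Theorem 13.** *Consider PC2 ($r=1$) on a bounded Lipschitz domain, or PC3 ($r=2$) on a bounded $C^1$ domain. Let $\tau$ be sufficiently small and $t_n\le T$.*

*(i) If $p\in C^6([0,T];H^2)$, then*

$$
\|e^n\|_{H^1}\le C\tau^{r+3/4}.
$$

*For the Stokes equations, also $t_n^{1/2}\|\pi^n\|\le C\tau^{r+3/4}$.*

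*(ii) If $\partial\Omega$ is smooth and $p\in C^6([0,T];H^3)$, then*

$$
\|e^n\|\le C\tau^{r+1}.
$$

*For the Stokes equations, also $t_n^{1/2}\|\mathbb Pe^n\|_{H^1}+t_n\|\pi^n\|\le C\tau^{r+1}$.*

*(iii) For the Stokes equations under the assumptions of (ii), and for fixed $t=t_n>0$,*

$$
\lim_{\tau\to0}\ \tau^{-r}\sigma^{3/4}\|\operatorname{div}u^n\|=2^{-1/2}\|\partial_\nu\partial_t^rp(t)\|_{L^2(\partial\Omega)} .
$$

*Hence the exponent $r+3/4$ for $\|e^n\|_{H^1}$ cannot be improved.*

*Proof.* By (14) and Lemma 8(ii), the data $\rho^n$ contribute $O(\tau^{r+1})$ to $\nabla\bar e^n$ and $\bar\pi^n$. To treat $g^n$, let $(u,p)$ denote the solution of (5) with data $(0,g)$, where $\zeta\in\Sigma$. Note that $\kappa\lesssim\sigma\simeq\tau^{-1}$.

*(i)* Put

$$
\chi=\min\{1,\tau^{-1/2}\operatorname{dist}(\cdot,\partial\Omega)\},\qquad w=-\sigma^{-1}\chi\nabla g\in H^1_0(\Omega)^d,\qquad v=(1-\chi)\nabla g .
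$$

On a Lipschitz domain, the $L^2$-norm of a function over the boundary strip of width $\tau^{1/2}$ is at most $C\tau^{1/4}$ times its $H^1$-norm. Hence

$$
\|v\|\lesssim\tau^{1/4}\|g\|_{H^2},\qquad \|\nabla w\|\lesssim\tau^{3/4}\|g\|_{H^2}.
$$

Since $\sigma w=v-\nabla g$, we have $\mathbb Pw=\sigma^{-1}\mathbb Pv$. By (2), the function $g_1=g-\sigma N\operatorname{div}w$ satisfies $\nabla g_1=\mathbb Qv$. The pair $(u-w,p)$ solves (5) with data

$$
f'=-z\mathbb Pw-\mathcal Cw,\qquad g'=g_1-\operatorname{div}w .
$$

Using $\kappa\lesssim\sigma$, we obtain

$$
\|f'\|_{X'}\lesssim\sigma^{-1/2}\|v\|+\|\nabla w\|,\qquad
\|R_\sigma g'\|_{\Pi'}\lesssim\|R_\sigma^{1/2}g'\|\le\sigma^{-1/2}\|v\|+\|\nabla w\| .
$$

Thus (9) gives

$$
\|\nabla u\|+\kappa^{-1/2}\|p\|\lesssim\tau^{3/4}\|g\|_{H^2}.
$$

Lemma 8(ii) now yields $\|\nabla\bar e^n\|+t_n^{1/2}\|\bar\pi^n\|\lesssim\tau^{r+3/4}$. Lemma 11 completes the proof of (i).

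*(ii)* Let $\varphi$ solve $(\sigma-\Delta)\varphi=g$ with $\partial_\nu\varphi=0$. Then

$$
-\Delta\varphi=R_\sigma g,\qquad \|\nabla\varphi\|\le\sigma^{-1}\|\nabla g\|.
$$

We first estimate the trace of $\varphi$. Let $\varrho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the boundary distance near $\partial\Omega$. By the trace theorem, there is $\vartheta\in H^2(\Omega)$ with $\vartheta=\partial_\nu g$ and $\partial_\nu\vartheta=0$ on $\partial\Omega$, and with $\|\vartheta\|_{H^2}\lesssim\|g\|_{H^3}$. The function

$$
\ell=\sigma^{-1/2}\vartheta\exp(-\sigma^{1/2}\varrho)
$$

satisfies $\partial_\nu\ell=\partial_\nu g$ and

$$
(\sigma-\Delta)\ell=\exp(-\sigma^{1/2}\varrho)\big[\sigma^{1/2}\vartheta(1-|\nabla\varrho|^2)+\vartheta\Delta\varrho+2\nabla\vartheta\cdot\nabla\varrho-\sigma^{-1/2}\Delta\vartheta\big].
$$

Since $|\nabla\varrho|=1$ near the boundary, this is bounded in $L^2$ by $C\|g\|_{H^3}$. The function $\psi=\sigma\varphi-g+\ell$ has vanishing Neumann data, and $(\sigma-\Delta)\psi=\Delta g+(\sigma-\Delta)\ell$. Elliptic regularity gives

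$$
\sigma\|\psi\|+\|\psi\|_{H^2}\lesssim\|g\|_{H^3}. \tag{18}
$$

On the boundary, $\sigma\varphi=\psi+g-\sigma^{-1/2}\vartheta$. Therefore $\|\varphi\|_{H^{3/2}(\partial\Omega)}\lesssim\tau\|g\|_{H^3}$.

The trace of $\nabla\varphi$ is tangential and thus equals the surface gradient of $\varphi$. Extending it and correcting the divergence with $\mathcal B$, we find a solenoidal field $v$ with

$$
v=\nabla\varphi\ \text{ on }\partial\Omega,\qquad \|v\|_{H^1}\lesssim\tau\|g\|_{H^3}.
$$

Then $w=v-\nabla\varphi$ belongs to $H^1_0(\Omega)^d$ and satisfies

$$
\mathbb Pw=v,\qquad \operatorname{curl}w=\operatorname{curl}v,\qquad (I+\sigma N)\operatorname{div}w=g .
$$

Hence $(u-w,p)$ solves (5) with data $(-zv-\mathcal Cw,\,0)$, and (9) gives

$$
\|u-w\|_X+\|p\|_\Pi\lesssim\kappa^{1/2}\tau\|g\|_{H^3}.
$$

On a smooth domain, $\mathbb P$ is bounded on $H^1$. We conclude that

$$
\|u\|+\kappa^{-1/2}\|\mathbb Pu\|_{H^1}+\kappa^{-1}\|p\|\lesssim\tau\|g\|_{H^3}.
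$$

By Lemma 8(ii), all estimates in (ii) hold for $(\bar e^n,\bar\pi^n)$.

For the Navier–Stokes equations, recall that the map from $f\in H^{-1}$ to $u\in L^2$ has order $-1/2$. By (16) and (i), $\|\widetilde F^n\|_{H^{-1}}\lesssim\tau^{r+1}$. Thus (17) holds for $\|e^m\|$ in place of $\|\nabla e^m\|$, with $\alpha=r+1$, and we conclude as before.

*(iii)* The error equation gives $-\operatorname{div}u^n=R_\sigma(g^n-(I-S)^r\pi^n)$, and $R_\sigma$ is a contraction. Put $g=\partial_t^rp(t)$. By (ii) and Taylor's formula,

$$
-\operatorname{div}u^n=\tau^rR_\sigma g+O(\tau^{r+1})\qquad\text{in }L^2.
$$

Now $R_\sigma g=g-\sigma\varphi=\ell-\psi$, and $\|\psi\|\lesssim\tau$ by (18). Finally,

$$
\sigma^{3/2}\|\ell\|^2=\sigma^{1/2}\int_\Omega|\vartheta|^2\exp(-2\sigma^{1/2}\varrho)\,dx\ \longrightarrow\ \tfrac12\|\partial_\nu g\|_{L^2(\partial\Omega)}^2 .
$$

This proves (iii). ∎

**Remark 14.** The table compares the orders for the Stokes equations at a fixed positive time with the earlier results known to us for general domains. The order $3/2$ in [7] is proved in the $\ell^2$-norm in time. In that norm, Theorem 13(i) gives $\tau^{7/4}$ for the velocity and $\tau^{7/4}|\log\tau|^{1/2}$ for the pressure.

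| Scheme | Domain | Quantities | Earlier | Here |
|---|---|---|---|---|
| CS2 | $C^1$ | $u^n$ in $H^1$, $p^n$ in $L^2$ | conjectured | $2$ |
| PC2 | Lipschitz | $u^n$ in $H^1$, $p^n$ in $L^2$ | $3/2$ | $7/4$ |
| PC2 | smooth | $\mathbb Pu^n$ in $H^1$, $p^n$ in $L^2$ | $3/2$ | $2$ |
| PC3 | $C^1$ | $u^n$ in $H^1$, $p^n$ in $L^2$ | none | $11/4$ |
| PC3 | smooth | $\mathbb Pu^n$ in $H^1$, $p^n$ in $L^2$ | none | $3$ |

## 7 Conclusions and Outlook

With second-order pressure extrapolation, the solenoidal and gradient parts of a splitting scheme carry incompatible phases. The polar factor aligns these phases, and the no-slip condition can be restored because one explicit boundary symbol does not vanish. This gives unconditional stability of the classical schemes CS2 and PC3, the conjectured second-order estimate for CS2, and the sharp $H^1$-order of the no-slip velocity for the rotational schemes.

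Two questions remain open. First, our analysis of CS2 and PC3 does not cover domains with corners, where Theorem 5 would have to be proved in a cone. Second, a spatial discretization replaces $N$ and $\mathbb Q$ by discrete operators and may introduce restrictions of its own, in particular when the layer of width $\tau^{1/2}$ is not resolved.

## References

1. M. S. Agranovich and M. I. Vishik. Elliptic problems with a parameter and parabolic problems of general type. *Russian Math. Surveys* 19 (1964).
2. D. L. Brown, R. Cortez, and M. L. Minion. Accurate projection methods for the incompressible Navier–Stokes equations. *J. Comput. Phys.* 168 (2001).
3. A. J. Chorin. Numerical solution of the Navier–Stokes equations. *Math. Comp.* 22 (1968).
4. M. Geißert, H. Heck, and M. Hieber. On the equation div $u=g$ and Bogovskii's operator in Sobolev spaces of negative order. *Oper. Theory Adv. Appl.* 168 (2006).
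5. J.-L. Guermond, P. Minev, and J. Shen. An overview of projection methods for incompressible flows. *Comput. Methods Appl. Mech. Engrg.* 195 (2006).
6. J.-L. Guermond and J. Shen. A new class of truly consistent splitting schemes for incompressible flows. *J. Comput. Phys.* 192 (2003).
7. J.-L. Guermond and J. Shen. On the error estimates for the rotational pressure-correction projection methods. *Math. Comp.* 73 (2004).
8. E. Hairer and G. Wanner. *Solving Ordinary Differential Equations II.* Springer, 2nd edition, 1996.
9. F. Huang and J. Shen. Stability and error analysis of a second-order consistent splitting scheme for the Navier–Stokes equations. *SIAM J. Numer. Anal.* 61 (2023).
10. F. Huang and J. Shen. Stability and error analysis of a new class of higher-order consistent splitting schemes for the Navier–Stokes equations. 2025.
11. H. Johnston and J.-G. Liu. Accurate, stable and efficient Navier–Stokes solvers based on explicit treatment of the pressure term. *J. Comput. Phys.* 199 (2004).
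12. S. Kaplan. Abstract boundary value problems for linear parabolic equations. *Ann. Scuola Norm. Sup. Pisa* 20 (1966).
13. J.-G. Liu, J. Liu, and R. L. Pego. Stability and convergence of efficient Navier–Stokes solvers via a commutator estimate. *Comm. Pure Appl. Math.* 60 (2007).
14. J.-G. Liu, J. Liu, and R. L. Pego. Stable and accurate pressure approximation for unsteady incompressible viscous flow. *J. Comput. Phys.* 229 (2010).
15. R. Löscher and M. Reichelt. Coercivity by design: a unified approach to parabolic variational formulations. arXiv:2611.36412, 2026.
16. C. Lubich. Convolution quadrature and discretized operational calculus I. *Numer. Math.* 52 (1988).
17. K.-A. Mardal, J. Schöberl, and R. Winther. A uniformly stable Fortin operator for the Taylor–Hood element. *Numer. Math.* 123 (2013).
18. S. A. Orszag, M. Israeli, and M. O. Deville. Boundary conditions for incompressible flows. *J. Sci. Comput.* 1 (1986).
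19. O. Steinbach and M. Zank. Coercive space-time finite element methods for initial boundary value problems. *Electron. Trans. Numer. Anal.* 52 (2020).
20. R. Temam. Sur l'approximation de la solution des équations de Navier–Stokes par la méthode des pas fractionnaires II. *Arch. Rational Mech. Anal.* 33 (1969).
21. L. J. P. Timmermans, P. D. Minev, and F. N. van de Vosse. An approximate projection scheme for incompressible flow using spectral elements. *Internat. J. Numer. Methods Fluids* 22 (1996).
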